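\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pe}{pe}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Se}{S}
\DeclareMathOperator{\Reg}{R}
\DeclareMathOperator{\LC}{H}
\DeclareMathOperator{\gl}{gl.dim}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\title[Non-commutative crepant resolutions of hypersurfaces]{A short proof of Dao's theorem on non-commutative crepant resolutions of hypersurfaces}
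\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Dao's theorem on non-commutative crepant resolutions of local hypersurfaces, and show that a hypothesis left implicit in its last part cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Fix a normal Gorenstein local domain $R$. Van den Bergh \cite{V} proposed an algebraic substitute for a crepant resolution of $\Spec R$:

\begin{dfn}
A \emph{non-commutative crepant resolution} (NCCR) of $R$ is a ring $A=\End_R(M)$, with $M$ a nonzero reflexive module, such that:
\begin{enumerate}
\item $A$ is maximal Cohen-Macaulay (MCM) over $R$;
\item $\gl A<\infty$.
\end{enumerate}
\end{dfn}

Dao \cite[Theorem 3.1]{Da3} found two classes of isolated hypersurface singularities with no NCCR: the $\mathbb Q$-factorial ones of dimension $3$, and those of even dimension at least $4$. His proof rests on the $\Tor$-rigidity theorem of \cite{Da1} and, through \cite{Da2}, on Buchweitz's duality for stable cohomology. He later gave a second proof in dimension $3$ \cite{Da4}. It uses the vanishing theorem for Serre's intersection multiplicity, refined Bourbaki sequences and MCM approximations. \v{S}penko and Van den Bergh \cite[Proposition E.1]{SV} deduced the case of odd dimension at least $5$, over an infinite field, from the even case. \v{C}esnavi\v{c}ius \cite{Ce} treated complete intersections of dimension at least $4$, using the algebraization theorems of SGA~2 and a theorem of Huneke and Wiegand on regular rings.

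This note gives one argument for all dimensions, with none of these tools. It needs only depth, local duality, matrix factorizations and the normalization of a complete curve. The idea is to compare the lengths of the even and odd modules $\Ext^i_R(M,M)$. In dimension $3$ the odd ones vanish when $\End_R(M)$ is MCM. If the even ones have the same length, a change of rings sequence splits and $M$ is free. The lengths do agree in two situations. For a torsion class group, this comes down to Jacobi's formula for the minors of an inverse matrix. For a module obtained by a hyperplane section, it is formal, and this settles all higher dimensions.

Section \ref{prelim} carries out this argument. In Section \ref{hyper} we deduce Dao's theorem in the following form (see Definitions \ref{Tordef} and \ref{pe} for the terms in part (3)):

\begin{thm}\label{main}
Let $R$ be a non-regular local hypersurface of dimension $d$ which is $(\Reg_2)$.
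\begin{enumerate}
\item There is no NCCR of $R$ if $d=3$ and $R$ has torsion class group.
\item There is no NCCR of $R$ if $d\geq4$ and the singularity is isolated.
\item Suppose the set $\mathcal N$ of indecomposable MCM modules that fail to be $\Tor$-rigid is nonempty. Suppose also that $R|M$, that $\mathcal N\subseteq\pe^n(M)$, and that $A=\End_R(M)$ is $(\Se_3)$. If $M$ is MCM, which is automatic when $d\leq4$ or $A$ is MCM, then $\gl A\leq d+n$. Thus $A$ is an NCCR whenever it is MCM.
\end{enumerate}
\end{thm}

In \cite{Da3} the ambient regular ring is equicharacteristic or unramified, and $d$ is even in (2). We need neither restriction. Non-regularity is tacit there, since a regular ring is its own NCCR.

One point requires a correction. The statement of (3) in \cite{Da3} does not ask $M$ to be MCM, although its proof uses this through \cite[Proposition 2.12]{Da3}. Without that hypothesis the assertion on global dimension is false. Section \ref{example} gives a counterexample in dimension $5$, the least possible. The assertion about NCCRs holds exactly as Dao states it.

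\section{The Herbrand difference and NCCR}\label{prelim}

Throughout, $(R,\m,k)$ is a Noetherian local ring of dimension $d$, and modules are finitely generated. We write $\ell$ for length, $M^*$ for $\Hom_R(M,R)$, and $R|M$ when $R$ is a direct summand of $M$. The ring is $(\Reg_n)$ if it is regular in codimension $n$. A module is $(\Se_n)$ if $\depth M_p\geq\min\{n,\dim R_p\}$ for all primes $p$, where $\depth 0=\infty$. We call $M$ a \emph{bundle} if $M_p$ is free, possibly zero, for all $p\neq\m$.

The ring $R$ is a \emph{hypersurface} if $\hat R\cong S/(f)$, with $(S,\n)$ regular local and $0\neq f\in\n$. Hypersurfaces are Gorenstein, and they include the regular local rings. The next two notions are needed only for part (3).

\begin{dfn}\label{Tordef}
A module $K$ is \emph{$\Tor$-rigid} if, for every module $L$ and every $i\geq0$, the vanishing of $\Tor_i^R(L,K)$ forces that of $\Tor_j^R(L,K)$ for all $j\geq i$.
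\end{dfn}

\begin{dfn}[\cite{Da3}]\label{pe}
Let $\pe^0(M)=\add M$ consist of the summands of finite direct sums of copies of $M$. Let $\pe^{n+1}(M)$ consist of the summands of finite direct sums of modules $C$ that fit into an exact sequence
\[0\to X\to C\to Y\to0\qquad\text{or}\qquad 0\to X\to Y\to C\to0\]
with $X\in\add M$ and $Y\in\pe^n(M)$.
\end{dfn}

We use two standard consequences of the depth lemma:
\begin{enumerate}
\item[(D1)] $\depth\Hom_R(X,Y)\geq\min\{2,\depth Y\}$.
\item[(D2)] If $\depth X\geq2$ and $\depth Y\geq1$, then a map $X\to Y$ that is bijective on the punctured spectrum is bijective.
\end{enumerate}
(In (D2) the kernel, and then the cokernel, has finite length and positive depth.) They yield a well-known vanishing result, a special case of \cite[Lemma 2.3]{Da3}:

\begin{lem}\label{ext1}
Suppose $M$ is $(\Se_2)$ and free in codimension $2$. If $\End_R(M)$ is $(\Se_3)$, then $\Ext^1_R(M,M)=0$.
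\end{lem}

\begin{proof}
If not, localize so that $\Ext^1_R(M,M)$ is nonzero of finite length. Then $d\geq3$. A sequence $0\to\Omega M\to F\to M\to0$ with $F$ free gives
\[0\to\End_R(M)\to\Hom_R(F,M)\to\Hom_R(\Omega M,M)\to\Ext^1_R(M,M)\to0.\]
The first two terms have depth at least $3$ and $2$, so the image of the middle map has depth at least $2$. By (D1) and (D2) that map is onto, a contradiction.
\end{proof}

The next sequence is familiar from the theory of lifting; compare \cite{ADS}.

\begin{lem}\label{change}
Let $R=S/(f)$ with $S$ regular local and $0\neq f\in\n$. Let $M\neq0$ and put $c=d-\depth M$. There is an exact sequence
\begin{equation}\label{seq}
0\to M\to C\to\Omega M\to0,\qquad\pd_RC\leq c,
\end{equation}
where $\Omega M$ is a first syzygy of $M$. For every $N$, the resulting map
\[\Ext^i_R(M,N)\to\Ext^{i+2}_R(M,N)\]
is surjective for $i=c$ and bijective for $i>c$.
\end{lem}

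\begin{proof}
Write $M=G/K$ with $G$ free over $S$. The inclusions $fK\subseteq fG\subseteq K$ give \eqref{seq}, with $M\cong fG/fK$, $C=K/fK$ and $\Omega M=K/fG$. Since $f$ is regular on $K$, we have $\pd_RC=\pd_SK=\pd_SM-1=c$. The last assertion is read off the long exact sequence of $\Ext_R(-,N)$.
\end{proof}

Completion preserves lengths. So over any hypersurface the Betti numbers of a module are bounded, and the following definition makes sense. It is due to Buchweitz \cite{Bu}, and is the $\Ext$ version of Hochster's function $\theta$ \cite{Ho}.

\begin{dfn}
Let $M$ be a bundle and $N$ a module over a hypersurface $R$. Their \emph{Herbrand difference} is
\[h(M,N)=h^R(M,N)=\ell(\Ext^{2j}_R(M,N))-\ell(\Ext^{2j+1}_R(M,N)),\qquad 2j>d.\]
It is independent of $j$ and unchanged by completion.
\end{dfn}

\begin{lem}\label{formal}
Let $R$ be a hypersurface with $d\geq1$.
\begin{enumerate}
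\item $h$ is additive on short exact sequences of bundles in the first variable, and of modules in the second.
\item $h(M,R)=0$, and $h(M,N/xN)=0$ if $x$ is regular on $N$.
\item $h(M,N)=0$ if $M$ or $N$ has finite length.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A short exact sequence in either variable gives a long exact sequence of $\Ext$ modules and three Herbrand differences $h_1,h_2,h_3$. Fix $j$ with $2j>d$ and keep the terms of degree $2j\leq i<2j+2t$. The alternating sum of their lengths is $t(h_1-h_2+h_3)$. By exactness, its absolute value is at most the sum of the lengths of the first and last terms. That bound does not depend on $t$, so $h_2=h_1+h_3$.

(2) The first claim holds because $R$ is Gorenstein. The second follows from (1).

(3) Let $Q$ be the quotient of $R$ by a system of parameters. Then $h(Q,N)=0$ since $\pd_RQ<\infty$, and $h(M,Q)=0$ by (2). By (1) these numbers are $\ell(Q)h(k,N)$ and $\ell(Q)h(M,k)$. So the claim holds for $k$, and hence for all modules of finite length.
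\end{proof}

Here is the one computation we need.

\begin{prop}\label{curve}
Let $M$ be a bundle over a hypersurface domain $R$ with $d\geq1$. Then $h(M,N)=0$ whenever $\dim N\leq1$.
\end{prop}

\begin{proof}
Passing to a high even syzygy, we may assume that $M$ is MCM, say of rank $r$. Now complete. The ring $R=S/(f)$ may no longer be a domain, but we still have $M_p\cong R_p^r$ for all $p\neq\m$. By Lemma \ref{formal} we may take $N=R/p$ of dimension $1$. Its normalization $V$ is a discrete valuation ring, finite over $R$, and $V/N$ has finite length. So it suffices to show that $h(M,V)=0$.

As $\pd_SM=1$, we have $M=\coker\varphi$ for an injective $s\times s$ matrix $\varphi$ over $S$. The matrix $\psi=f\varphi^{-1}$ has entries in $S$, and
\[\cdots\xrightarrow{\varphi}R^s\xrightarrow{\psi}R^s\xrightarrow{\varphi}R^s\to M\to0\]
is a free resolution \cite{Ei}. At each height one prime $q$ of $S$ we have $M_q\cong(S_q/fS_q)^r$. Comparing lengths shows that $\det\varphi$ and $f^r$ have the same valuation at $q$. Thus $f^r/\det\varphi$ is a unit of $S$. By Jacobi's formula, each $r\times r$ minor of $f\varphi^{-1}$ is $\pm f^r/\det\varphi$ times a complementary minor of $\varphi$. Hence the ideals of minors satisfy
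\begin{equation}\label{minors}
I_r(\psi)=I_{s-r}(\varphi).
\end{equation}

The modules $\Ext^i_R(M,V)$ are the cohomology of
\[V^s\xrightarrow{\varphi^t}V^s\xrightarrow{\psi^t}V^s\xrightarrow{\varphi^t}\cdots.\]
Since $M_p\cong R_p^r$, these maps have ranks $s-r$ and $r$ over the fraction field of $V$. So in positive degrees the cohomology is alternately the torsion submodule of $\coker\varphi^t$ and that of $\coker\psi^t$. By the Smith normal form, their lengths over $V$ are the valuations of $I_{s-r}(\varphi)V$ and $I_r(\psi)V$. These agree by \eqref{minors}. The lengths over $R$ are obtained by multiplying both by the degree of the residue field extension.
\end{proof}

\begin{cor}\label{torsion}
Let $R$ be a normal hypersurface of dimension $3$ with torsion class group. Then $h(M,N)=0$ for every bundle $M$ and every module $N$.
\end{cor}

\begin{proof}
We may take $N=R/p$. The case $p=0$ is Lemma \ref{formal}(2), and Proposition \ref{curve} covers the primes of height at least $2$. If $p$ has height $1$, then some symbolic power $p^{(a)}=(x)$ is principal, with $a>0$. A prime filtration of $R/(x)$ has $a$ factors $R/p$, and its other factors have dimension at most $1$. So $a\,h(M,R/p)=h(M,R/(x))=0$.
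\end{proof}

We now come to the freeness criterion behind both obstructions.

\begin{thm}\label{free}
Let $R$ be a hypersurface with $d\geq3$. Let $M$ be a bundle of depth at least $2$ such that $\End_R(M)$ is MCM. If $d=3$, assume also that $h(M,M)=0$. Then $M$ is free.
\end{thm}

\begin{proof}
We may assume that $M\neq0$ and that $R=S/(f)$ is complete. We use induction on $d$.

Let $d=3$. Then $\Ext^1_R(M,M)=0$ by Lemma \ref{ext1}, and Lemma \ref{change} applies with $c\leq1$. It shows that $\Ext^3_R(M,M)=0$ and that $\Ext^i_R(M,M)$ has period $2$ for $i\geq2$. Therefore
\[\ell(\Ext^1_R(\Omega M,M))=\ell(\Ext^2_R(M,M))=h(M,M)=0.\]
So \eqref{seq} splits, and $\pd_RM\leq1$. Now $\Ext^1_R(M,-)$ is right exact, so $\Ext^1_R(M,k)$ is a quotient of $\Ext^1_R(M,M)=0$. Thus $M$ is free.

Let $d\geq4$. Choose $x\in\n\setminus\n^2$ outside the minimal primes of $(f)$. Then $x$ is regular on $R$, and $\bar R=R/xR$ is a hypersurface of dimension $d-1$ in $S/(x)$. Also $x$ is regular on $M$ and on $\End_R(M)$, as both are bundles of positive depth. Put $\bar M=M/xM$, and let $N$ be its double dual over $\bar R$. This is a bundle over $\bar R$, of depth at least $2$ by (D1). The map $\bar M\to N$ is injective with cokernel of finite length.

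We check the remaining hypotheses for $N$. The natural map
\[\End_R(M)/x\End_R(M)\to\End_{\bar R}(N)\]
is bijective on the punctured spectrum, and its source has depth $d-1$. By (D1) and (D2) it is bijective, so $\End_{\bar R}(N)$ is MCM over $\bar R$. A free resolution of $M$ reduces modulo $x$ to one of $\bar M$, so Lemma \ref{formal} gives
\[h^{\bar R}(N,N)=h^{\bar R}(\bar M,\bar M)=h^R(M,M/xM)=0.\]
By induction $N$ is free over $\bar R$.

As $d-1\geq3$, we get $\LC^2_\m(\bar M)\cong\LC^2_\m(N)=0$. Hence $x$ acts surjectively on $\LC^2_\m(M)$. This module has finite length, being the Matlis dual of $\Ext^{d-2}_R(M,R)$, so it is zero. Thus $\depth M\geq3$ and $\depth\bar M\geq2$. By (D2), $\bar M\cong N$ is free over $\bar R$, and so $M$ is free over $R$.
\end{proof}

\begin{rmk}
Corollary \ref{torsion} and the case $d=3$ of Theorem \ref{free} were proved by Dao, in terms of $\theta$, in \cite[3.1 and 3.3]{Da4}. The reduction to curves is his. Identity \eqref{minors} replaces his use of Bourbaki sequences and intersection multiplicities, and the splitting of \eqref{seq} replaces the passage to $\Tor$. The induction follows the pattern of Auslander and Goldman's theorem for regular rings \cite[Theorem 4.4]{AG}. Hyperplane sections of endomorphism rings also appear in \cite[Proposition E.1]{SV} and \cite[Lemma 7.8]{To}. For $d\geq4$, the deeper methods of \cite{Da2} and \cite{Ce} give freeness under weaker depth conditions on $\End_R(M)$; the application to NCCRs does not need this.
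\end{rmk}

The last lemma serves part (3). The count of Betti numbers in its proof is Miller's argument \cite{Mi} for a theorem of Huneke and Wiegand \cite[Theorem 1.9]{HW}.

\begin{lem}\label{nonrigid}
Let $M$ and $K$ be non-free MCM modules over a hypersurface. If $\Ext^1_R(M,K)=0$, then $K$ is not $\Tor$-rigid.
\end{lem}

\begin{proof}
Let $F$ be a free resolution of $M$. Since $\Ext^{>0}_R(M,R)=0$, there is an exact sequence
\[0\to M^*\to F_0^*\to F_1^*\to F_2^*\to L\to0.\]
It shows that $\Tor_1^R(L,K)\cong\Ext^1_R(M,K)=0$. The modules $K$ and $M^*$ are MCM and not free, so $K$ and $L$ have infinite projective dimension. If $K$ were $\Tor$-rigid, the tensor product of the minimal resolutions of $L$ and $K$ would be a minimal resolution of $L\otimes_RK$. Its $i$th term has rank at least $i+1$, whereas Betti numbers over $R$ are bounded.
\end{proof}

\section{NCCR over local hypersurfaces}\label{hyper}

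In this section $R$ is as in Theorem \ref{main}. It is a normal domain by Serre's criterion, and $d\geq3$ because $R$ is not regular.

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
In both cases the singularity is isolated, so every localization $R_p$ is a hypersurface. Suppose $A=\End_R(M)$ is an NCCR. We show that $M_p$ is free by induction on the height of $p$.

In height at most $2$, the module $M_p$ is MCM over a regular ring, hence free. In greater height, $M_p$ is a bundle by induction. It has depth at least $2$, and $A_p$ is MCM. If the height is $3$, then $h^{R_p}(M_p,M_p)=0$: in case (1) by Corollary \ref{torsion}, and in case (2) because $R_p$ is regular. So Theorem \ref{free} applies.

Thus $M$ is free and $A$ is a matrix ring over $R$. Then $\gl R=\gl A$ is finite, contrary to the assumption that $R$ is not regular.
\end{proof}

For part (3) we keep the outline of \cite{Da3}, which uses Auslander's method of resolving by $\add M$ (see \cite{Le}). Lemma \ref{nonrigid} removes the need for Jothilingam's theorem.

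\begin{proof}[Proof of Theorem \ref{main}, part (3)]
The module $M\cong\Hom_R(R,M)$ is a summand of $A$. So it is $(\Se_3)$, hence free in codimension $2$, and $\Ext^1_R(M,M)=0$ by Lemma \ref{ext1}. It is clearly MCM if $A$ is MCM or $d=3$. If $d=4$, then $\Ext^1_R(M,R)=0$ gives $\LC^3_\m(M)=0$ by local duality, and again $M$ is MCM.

From now on assume that $M$ is MCM. Free modules are $\Tor$-rigid, so the members of $\mathcal N$ have infinite projective dimension. Since $\emptyset\neq\mathcal N\subseteq\pe^n(M)$, the module $M$ is not free.

The functor $E=\Hom_R(M,-)$ identifies $\add M$ with the category of finite projective right $A$-modules. It preserves the exactness of both sequences in Definition \ref{pe}, because $\Ext^1_R(M,X)=0$ for $X\in\add M$. Induction on $j$ gives $\pd_AE(C)\leq j$ for $C\in\pe^j(M)$. Consequently
\begin{equation}\label{bound}
\pd_AE(K)\leq n\quad\text{if $K$ is MCM and }\Ext^1_R(M,K)=0,
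\end{equation}
since by Lemma \ref{nonrigid} each indecomposable summand of $K$ is free or lies in $\mathcal N$.

Let $Z$ be a finite right $A$-module. It is the cokernel of $E(g)$ for some map $g\colon M_1\to M_0$ in $\add M$. Then $K_2=\ker g$ has depth at least $2$, and $E(K_2)$ is a second syzygy of $Z$. Given $K_j$, a set of generators of $E(K_j)$ defines a map $M_j\to K_j$, with $M_j\in\add M$, which is surjective after applying $E$. The map itself is surjective because $R|M$. Let $K_{j+1}$ be its kernel. Then $E(K_{j+1})$ is a $(j+1)$st syzygy of $Z$, and
\[\depth K_{j+1}\geq\min\{d,j+1\},\qquad\Ext^1_R(M,K_{j+1})\hookrightarrow\Ext^1_R(M,M_j)=0.\]
As $d\geq3$, we may apply \eqref{bound} to $K_d$. This gives $\pd_AZ\leq d+n$, so $\gl A\leq d+n$. Finally, MCM modules over $R$ are reflexive, so $A$ is an NCCR if it is MCM.
\end{proof}

\section{An obstruction to finite global dimension in dimension five}\label{example}

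We show here that $M$ must be assumed MCM in part (3). Nothing in the preceding proofs depends on this section.

Let $G=\mathrm{SL}_2(\mathbb C)$, and let $V_i$ be its irreducible representation of dimension $i+1$. Put $W=V_1^{\oplus4}$ and $T=\Sym W$, the coordinate ring of the space of $2\times4$ matrices. The invariant ring is generated by the maximal minors:
\[B=T^G=\mathbb C[p_{ab}:1\leq a<b\leq4]/(p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}).\]
For a representation $U$, let $L(U)=(T\otimes U)^G$ be its module of covariants. Set
\[I=\{0,1,3,4,5,6\},\qquad L=\bigoplus_{i\in I}L(V_i),\qquad\Lambda=\End_B(L).\]
Let $R$, $M$ and $A=\End_R(M)$ be the completions of $B$, $L$ and $\Lambda$ at the irrelevant ideal $B_+$. Then $R$ is an isolated hypersurface singularity of dimension $5$, and $R|M$.

\begin{prop}
The module $A$ is $(\Se_3)$ and $\emptyset\neq\mathcal N\subseteq\pe^1(M)$, but $\gl A=\infty$.
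\end{prop}

\begin{proof}
The ideal $B_+T$ of maximal minors has height $3$, so $\LC^j_{B_+}(T\otimes U)=0$ for $j<3$. Hence the $B$-summand $L(U)$ has depth at least $3$ at $B_+$. Away from $B_+$, the map $\Spec T\to\Spec B$ is a principal $G$-bundle. There $L(U)$ is locally free, and the natural map
\begin{equation}\label{covariant}
\Hom_G(U',T\otimes U)=L(U'^*\otimes U)\to\Hom_B(L(U'),L(U))
\end{equation}
is bijective. By (D2) it is bijective everywhere. In particular $A$ is $(\Se_3)$, and $\Ext^1_R(M,M)=0$ by Lemma \ref{ext1}.

By Kn\"orrer periodicity \cite[Theorem 3.1]{Kn}, the stable category of MCM modules over $R$ is equivalent to that over $\mathbb C[[u,v]]/(uv)$. So $R$ has exactly two non-free indecomposable MCM modules, each a first syzygy of the other. By the fundamental theorems of invariant theory, $L(V_1)$ has generators $e_1,\dots,e_4$ and relations
\[p_{bc}e_a-p_{ac}e_b+p_{ab}e_c=0\qquad(a<b<c).\]
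Up to order and signs, these form a skew-symmetric $4\times4$ matrix whose Pfaffian is the equation of $B$. This matrix and its Pfaffian adjoint are a matrix factorization with linear entries. Thus the completion of $L(V_1)$ is MCM and not free, and one of the two indecomposables, say $X$, is a summand of $M$. Both of them therefore lie in $\pe^1(M)$. Moreover $X\in\mathcal N$ by Lemma \ref{nonrigid}, as $\Ext^1_R(X,X)=0$.

By \eqref{covariant}, the ring $\Lambda$ is non-negatively graded with $\Lambda_0=\mathbb C^I$. Consider the graded right $\Lambda$-modules $P_j=\Hom_B(L,L(V_j))$. Up to shift, the indecomposable graded projectives are the $P_i$ with $i\in I$. Their classes form a basis of the Grothendieck group of finite graded projectives over $\mathbb Z[t^{\pm1}]$.

Suppose $\gl A<\infty$. A minimal graded projective resolution of $P_2$ stays minimal after completion, so it is finite. Thus $P_2$ has a class in this Grothendieck group. The Koszul complex $T\otimes\bigwedge^\bullet W\otimes V_2$ resolves $V_2$. Since $2\notin I$, it becomes exact on applying $\bigoplus_{i\in I}\Hom_G(V_i,-)$. All weights of $\bigwedge^\bullet W\otimes V_2$ are at most $6$, so we obtain
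\[\sum_{j=0}^6c_j[P_j]=0,\qquad c_j=\sum_{a=0}^8(-t)^a\dim\Hom_G\bigl(V_j,\textstyle\bigwedge^aW\otimes V_2\bigr).\]
Expand $[P_2]$ in the basis and take the coefficient of $[P_1]$. This shows that $c_2$ divides $c_1$ in $\mathbb Z[t^{\pm1}]$.

Now $\bigwedge^0W$ and $\bigwedge^8W$ are trivial, $\bigwedge^7W\cong W$, and $W\otimes V_2\cong(V_1\oplus V_3)^{\oplus4}$. Therefore
\[c_2=1+\cdots+t^8,\qquad c_1=-4t-\cdots-4t^7.\]
The highest and lowest exponents of a nonzero multiple of $c_2$ differ by at least $8$. For $c_1$ they differ by $6$, a contradiction.
\end{proof}

\end{document}
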